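\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\verti}{vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tG}{\widetilde{G}}

\title{Borsuk and V\'azsonyi problems through cheapest walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in showed that a finite set in $\R^3$ has Borsuk number 4 exactly when it contains an extremal configuration for the V\'azsonyi problem, and exactly when it contains the vertex set of a Reuleaux polyhedron. We give a short proof of this theorem. Its main step is an explicit 3-coloring, in which each point receives the length, modulo 3, of a cheapest walk reaching it. The same coloring yields their solution of a conjecture on strongly critical configurations.
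\end{abstract}

\section{Introduction}

The \emph{Borsuk problem} and the \emph{V\'azsonyi problem} both concern the pairs of points that realize the diameter of a set. For a finite set $V\subset\R^3$ of diameter 1, these pairs are the edges of the \emph{diameter graph} $\Diam_V$, and we write $e(V)$ for their number.

Borsuk \cite{Bor} asked:
\begin{quote}
Can every bounded set in $\R^d$ be split into $d+1$ parts of smaller diameter?
\end{quote}
The answer is yes for $d=3$ \cite{Egg} and no for large $d$ \cite{KK}. The least possible number of parts is the \emph{Borsuk number} $a(V)$. For finite $V$ it is the chromatic number of $\Diam_V$.

V\'azsonyi's question is about counting:
\begin{quote}
How many diameters can $n\ge4$ points in $\R^3$ determine?
\end{quote}
Gr\"unbaum \cite{Gru}, Heppes \cite{Hep} and Straszewicz \cite{Str} showed that the maximum is $2n-2$. We call $W$ an \emph{extremal configuration} if it has diameter 1, $|W|\ge4$ and $e(W)=2|W|-2$. It is \emph{strongly critical} if moreover none of its proper subsets is extremal.

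L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in linked the two problems by means of the intersection $\B(W)$ of the unit balls centered at the points of $W$.

\begin{theorem}[\cite{LOR}]\label{main}
For a finite set $V\subset\R^3$ of diameter 1 with at least four points, the following are equivalent.
\begin{enumerate}
\item[(i)] Some subset of $V$ is an extremal configuration.
\item[(ii)] $a(V)=4$.
\item[(iii)] $\B(W)$ is a Reuleaux polyhedron for some $W\subset V$.
\end{enumerate}
\end{theorem}

Their proof has three long parts: a case analysis showing that the diagonal graphs of involutive polyhedra are 4-critical, a partition of solid Reuleaux polyhedra, and a study of 2-cuts in the skeleton of $\B(W)$. It also uses the lower bound on the chromatic number obtained in \cite{MPRR} from Lov\'asz's neighborhood complex.

A second route passes through the projective plane, in which Swanepoel \cite{Swa} embedded every diameter graph of $\R^3$. Youngs \cite{You} proved that non-bipartite quadrangulations of that surface are not 3-colorable. Gimbel and Thomassen \cite{GT} proved that they are the only obstructions among projective graphs without contractible triangles; see also Mohar and Seymour \cite{MS}. Recently Dam\'asdi \cite{D1,D2} set up a dictionary between such quadrangulations, self-dual maps and extremal configurations, and discussed connections with Borsuk's problem. In his dictionary, the absence of separating 4-cycles corresponds both to strong criticality and to 3-connectivity of the skeleton. These results together also give Theorem \ref{main}. The difficulty then lies in the theorem of Gimbel and Thomassen, which contains Gr\"otzsch's theorem.

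We start from Swanepoel's drawing, but we write down the required coloring directly (property [P2] below), and we reach the Reuleaux polyhedron by counting 4-cycles. None of the results in the last two paragraphs is assumed. Apart from basic facts on plane graphs and Steinitz's theorem, we quote only the description of ball polyhedra in Theorem \ref{KMP}, which is also the starting point of \cite{LOR} and says nothing about colorings.

Section \ref{prelim} recalls ball polyhedra and constructs the drawing. Section \ref{key} proves the key lemma, and Section \ref{results} deduces Theorem \ref{main}. In Section \ref{remarks} we describe the minimal configurations.

\section{Preliminaries}\label{prelim}

\subsection{Ball polyhedra and Reuleaux polyhedra}

Let $W\subset\R^3$ be finite, of diameter at most 1, so that $W\subset\B(W)$. The set $W$ is \emph{tight} if none of its balls can be omitted without changing $\B(W)$. In that case the faces of $\B(W)$ are defined as follows.
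\begin{itemize}
\item The \emph{facets} are the sets $F_p=\{z\in\B(W):\|z-p\|=1\}$, for $p\in W$.
\item The \emph{vertices} are the points lying on at least three facets, together with the points of $W$ lying on exactly two. They form the set $\verti\B(W)$.
\item The \emph{edges} are the closures of the components of $(F_p\cap F_q)\setminus\verti\B(W)$, for $p\ne q$.
\end{itemize}
The vertices and edges form the \emph{skeleton}, which may have multiple edges.

\begin{theorem}[Kupitz, Martini and Perles \cite{KMP}]\label{KMP}
Let $W\subset\R^3$ have diameter 1 and $n\ge4$ points.
\begin{enumerate}
\item[(a)] $e(W)\le2n-2$, with equality if and only if $W$ is tight and $W=\verti\B(W)$.
\item[(b)] If $W$ is tight, the skeleton is a 2-connected graph embedded in the topological sphere $\partial\B(W)$. Its closed faces are the $n$ facets, each bounded by a cycle.
\end{enumerate}
\end{theorem}

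As in \cite{LOR}, the body $\B(W)$, with $W$ tight, is a \emph{Reuleaux polyhedron} if $W=\verti\B(W)$ and $\B(W)$ is \emph{standard}, meaning that its faces form the face lattice of a convex 3-polytope. By Steinitz's theorem, $\B(W)$ is standard when its skeleton is simple and 3-connected.

\subsection{Symmetric drawings}

Let $G$ be a simple graph. Its \emph{double cover} $\tG$ has two vertices $x^+,x^-$ for each vertex $x$ of $G$, and two edges $x^+y^-$, $x^-y^+$ for each edge $xy$. It is simple and bipartite, and each walk of $G$ has two lifts to $\tG$. A \emph{symmetric drawing} for $G$ is a crossing-free drawing of $\tG$ on the unit sphere in which the antipodal map exchanges the two lifts of every vertex and of every edge.

The next lemma and its construction are Swanepoel's \cite{Swa} (see also \cite{Kup}). We include a proof for completeness.

\begin{lemma}\label{draw}
Let $W\subset\R^3$ be a finite set of diameter 1. If $\Diam_W$ has minimum degree at least 2, then it has a symmetric drawing.
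\end{lemma}

\begin{proof}
For $x\in W$, let $R(x)$ be the set of unit vectors $u=\sum_y\lambda_y(y-x)$, where $y$ runs over the neighbors of $x$ and $\lambda_y\ge0$. By the triangle inequality, $\lambda:=\sum_y\lambda_y\ge1$. For $z\in\B(W)$, the inequality $\|z-y\|\le1$ reads $2\langle y-x,z-x\rangle\ge\|z-x\|^2$. Summing with the weights $\lambda_y$ gives
\begin{equation}\label{ball}
2\langle u,z-x\rangle\ge\lambda\|z-x\|^2,\qquad\text{that is,}\qquad
\|z-(x+u)\|^2\le1-(\lambda-1)\|z-x\|^2 .
\end{equation}
This has three consequences.

First, $x$ is the only point of $W$ minimizing $\langle u,\cdot\rangle$. So the sets $R(x)$ are pairwise disjoint, and each is a convex polygon (possibly an arc) in an open hemisphere.

Second, $y-x$ is a corner of $R(x)$ for every neighbor $y$ of $x$. Otherwise $u=y-x$ would have a representation with $\lambda>1$, and by \eqref{ball} the only neighbor of $y$ would be $x$.

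Third, if $u\in R(x)$ and $-u\in R(y)$, then $u=y-x$. Indeed, \eqref{ball} for all $z\in W$ shows that $x+u\in\B(W)$. Applying \eqref{ball} to $y$, $-u$ and $z=x+u$ gives $\|2u-(y-x)\|\le1$. So the unit vector $u$ is the midpoint of the points $y-x$ and $2u-(y-x)$ of the unit ball, and they must coincide.

Place $x^+$ in the relative interior of $R(x)$ and join it to the corners of $R(x)$ by geodesic arcs. Take the antipodal picture in $-R(x)$, with center $x^-$. The polygons $R(x)$ and $-R(y)$ meet only when $xy$ is a diameter, and then only at their common corner $y-x$. The two arcs ending there form the edge $x^+y^-$, and no edges cross.
\end{proof}

\section{The Key Lemma}\label{key}

A graph is \emph{4-critical} if it is not 3-colorable, but becomes so when any one vertex is deleted. Such a graph is connected and has minimum degree at least 3.

\begin{lemma}\label{keylemma}
Let $G$ be a graph on $n\ge4$ vertices with a symmetric drawing.
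\begin{enumerate}
\item[(a)] If $G$ has $2n-2$ edges, then it is not 3-colorable.
\item[(b)] If $G$ is 4-critical, then it has $2n-2$ edges, and $\tG$ has at most $2n-2$ cycles of length four.
\end{enumerate}
\end{lemma}

We first establish three properties of the drawing. We write $|P|$ for the length of a walk $P$, and we use the fact that every closed walk splits into cycles and edges traversed back and forth.

\textbf{[P1]} \emph{If $\tG$ is connected and all its faces are bounded by 4-cycles, then $G$ is not 3-colorable.}

This is Youngs' theorem \cite{You}, with the usual winding argument. Let $c$ be a proper coloring with values in $\mathbb Z_3$. For a directed edge $xy$ of $G$, and for both its lifts, define $\delta\in\{1,-1\}$ by $\delta\equiv c(y)-c(x)\pmod 3$. Extend $\delta$ additively to walks. Around a face, $\delta$ is even, divisible by 3 and at most 4 in absolute value, so it is 0. A cycle is the sum of the oriented face boundaries on one of its sides, so $\delta$ vanishes on all closed walks of $\tG$.

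Now take a walk $P$ from some $x^+$ to $x^-$. Its length is odd, so $\delta(P)\ne0$. But $P$ followed by its antipodal image is a closed walk on which $\delta$ equals $2\delta(P)$, a contradiction.

\textbf{[P2]} \emph{Let $p$ be a point of the sphere not on the drawing. If no 4-cycle of $\tG$ separates $p$ from $-p$, then $G$ is 3-colorable.}

We may assume that $G$ is connected. Take $p$ and $-p$ as poles. For a walk $P$ in $\tG$, let $\theta(P)$ be the net change of longitude along $P$, divided by $\pi$. The antipodal map adds $\pi$ to the longitude, so the two lifts of a walk of $G$ have the same $\theta$. Thus $\theta$ is also defined on walks of $G$. It is additive and changes sign under reversal. Every closed walk $Z$ of $G$ satisfies
\begin{equation}\label{wind}
\theta(Z)\in\mathbb Z,\qquad \theta(Z)\equiv|Z|\pmod 2,\qquad 3\theta(Z)\le|Z|.
\end{equation}
The first two statements hold because a lift of $Z$ ends at its starting point if $|Z|$ is even, and at the antipodal point if $|Z|$ is odd. For the third, note that a cycle of $\tG$ is a simple closed curve. Either it does not separate the poles and has $\theta=0$, or it separates them and has $\theta=\pm2$ and length at least 6. So the inequality holds for the cycles of $\tG$, and hence for all its closed walks. Apply it to a lift of $Z$ traversed twice.

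Define the \emph{cost} of a walk $P$ in $G$ as
\[
w(P)=|P|-3\theta(P).
\]
Fix a root in $G$. By \eqref{wind}, deleting a closed subwalk never increases the cost, so for every vertex $x$ there is a cheapest walk $P_x$ from the root to $x$. \emph{Give $x$ the color $|P_x|$ modulo 3.}

Let $xy$ be an edge, and let $Z$ be the closed walk made of $P_x$, the edge $xy$ and the reverse of $P_y$. Put
\[
m=w(P_x)-w(P_y)-3\theta(xy)=|P_x|-|P_y|-3\theta(Z).
\]
By minimality, $w(P_y)\le w(P_x)+1-3\theta(xy)$ and $w(P_x)\le w(P_y)+1+3\theta(xy)$, so $|m|\le1$. By \eqref{wind}, $\theta(Z)$ is an integer with the parity of $|P_x|+|P_y|+1$, so $m$ is an odd integer. Hence $|P_x|-|P_y|\equiv m=\pm1\pmod3$, and the coloring is proper.

\textbf{[P3]} \emph{If $G$ is 4-critical, then one of the two sides of each 4-cycle of $\tG$ is a face.}

Let $C=a^+b^-c^+d^-$ be a 4-cycle. The vertices $a,b,c,d$ are distinct, so $C$ and $-C$ are disjoint. Let $D$ be the open side of $C$ that misses $-C$. The connected set $\overline D$ misses $-C$, and it is not inside $-D$ because $C$ misses $-D$. Hence $\overline D\cap-\overline D=\emptyset$, and each vertex of $G$ has at most one lift in $\overline D$.

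Let $U$ be the set of vertices with a lift in $D$, and suppose that $U\ne\emptyset$. Then $G-U$ has a 3-coloring, in which two opposite vertices of the cycle $abcd$ have the same color. By symmetry, let $a$ and $c$ have color 1. Give $x\in U$ color 1 if $x^+\in D$, and color 2 if $x^-\in D$. Now a vertex with a lift in $\overline D$ has color 1 exactly when that lift has sign $+$. Every edge with an end in $U$ has a lift in $\overline D$, so exactly one of its ends has color 1. This is a 3-coloring of $G$, a contradiction.

So $D$ contains no vertex. It contains no edge either, because a 4-cycle in a simple bipartite graph has no chord.

\begin{proof}[Proof of Lemma \ref{keylemma}]
(a) The simple bipartite plane graph $\tG$ has $2n$ vertices and $4n-4$ edges, the maximum that Euler's formula allows. So it is connected and all its faces are bounded by 4-cycles, and [P1] applies.

(b) Let $F$ be a face and let $p\in F$. By [P2], some 4-cycle $C$ separates $p$ from $-p$. By [P3], one side of $C$ is a face. This side contains $p$ or $-p$, so it is $F$ or $-F$. Thus every face is a disc bounded by a 4-cycle. The graph $\tG$ is connected, since $G$ is connected and not bipartite. If it has $f$ faces, then it has $2f$ edges, and Euler's formula $2n-2f+f=2$ gives $f=2n-2$. So $G$ has $2n-2$ edges, and by [P3] there are at most $2n-2$ four-cycles in $\tG$.
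\end{proof}

\section{Main Results}\label{results}

\subsection{Reuleaux polyhedra from critical sets}

\begin{lemma}\label{reuleaux}
Let $W\subset\R^3$ be a finite set of diameter 1. If $G=\Diam_W$ is 4-critical, then $\B(W)$ is a Reuleaux polyhedron.
\end{lemma}

\begin{proof}
Let $n=|W|$. By Lemmas \ref{draw} and \ref{keylemma}(b), $W$ is extremal. By Theorem \ref{KMP}, $W$ is tight and equals $\verti\B(W)$, and the skeleton $\Sigma$ has $n$ vertices and $n$ faces, hence $2n-2$ edges. It remains to show that $\Sigma$ is simple and 3-connected.

The vertices of $F_p$ are the neighbors of $p$ in $G$, so each facet is bounded by a cycle of length at least 3. In particular, $\Sigma$ has no loops, and no facet has two edges with the same ends.

A 4-cycle $x^+p^-y^+q^-$ of $\tG$ amounts to a pair of vertices $x,y$ together with a pair of facets $F_p,F_q$ containing both. Each edge of $\Sigma$ gives such a cycle, through its two ends and its two facets, and different edges give different cycles. By Lemma \ref{keylemma}(b), these $2n-2$ cycles are all the 4-cycles of $\tG$. Therefore:
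\begin{quote}
$(*)$ Two facets with two common vertices $x,y$ share an edge with ends $x,y$.
\end{quote}
A facet has at most one edge with ends $x,y$, so by $(*)$ at most two facets contain both $x$ and $y$. Two parallel edges would give four such facets, so $\Sigma$ is simple.

Suppose that $\Sigma-\{x,y\}$ is disconnected. Since $\Sigma$ is 2-connected, $x$ has a neighbor in each component. Label each edge at $x$ by the component it enters, and give the edge $xy$, if it exists, a label of its own. Going around $x$, the label changes at least twice, and at least three times if $xy$ is an edge. The changes occur across distinct facets, whose boundary cycles must pass through $y$. So two facets contain $x$ and $y$, and $xy$ is an edge by $(*)$. But then three facets contain $x$ and $y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{KMP}(a), any $k\ge1$ vertices of $\Diam_V$ span fewer than $2k$ edges. So every subgraph has a vertex of degree at most 3, and $a(V)\le4$ by greedy coloring. Thus (ii) says that $\Diam_V$ is not 3-colorable.

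(i)$\Rightarrow$(ii). Let $W\subset V$ be extremal. By Theorem \ref{KMP}(a), each point of $W$ is a vertex of $\B(W)$, so it has degree at least 2 in $\Diam_W$. By Lemmas \ref{draw} and \ref{keylemma}(a), this subgraph of $\Diam_V$ is not 3-colorable.

(ii)$\Rightarrow$(iii). Take a minimal $W\subset V$ inducing a subgraph that is not 3-colorable. Then $W$ has diameter 1 and $\Diam_W$ is 4-critical, so Lemma \ref{reuleaux} applies.

(iii)$\Rightarrow$(i). Here $W$ is tight and $W=\verti\B(W)$. It has at least four points because $\B(W)$ is standard, and it has diameter 1 because each vertex lies on a facet. By Theorem \ref{KMP}(a), it is extremal. \qed

\section{Concluding remarks}\label{remarks}

The coloring in [P2] follows Minty's method \cite{Min} of obtaining colors from shortest-path potentials, here with weights given by longitude. Winding numbers and flows are established tools for coloring quadrangulations and graphs close to them \cite{AHNNO,DGMVZ,DP}, and [P3] is a standard type of reduction in that subject. The link between facial 4-cycles and 3-connectivity behind Lemma \ref{reuleaux} is also known; see \cite{D1} and its references. Our contribution is the short direct argument that these ideas provide for Theorem \ref{main}.

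The same argument gives the description of the minimal configurations found in \cite{LOR}. The equivalence of (1) and (3) below, for extremal sets, was conjectured in \cite{KMP}.

\begin{proposition}
For a finite set $W\subset\R^3$ of diameter 1, the following are equivalent: (1) $W$ is strongly critical; (2) $G=\Diam_W$ is 4-critical; (3) $\B(W)$ is a Reuleaux polyhedron. When they hold, deleting any edge of $G$ leaves a 3-colorable graph.
\end{proposition}

\begin{proof}
Conditions (1) and (2) say that $W$ is minimal with properties (i) and (ii) of Theorem \ref{main}, respectively, so they are equivalent. Lemma \ref{reuleaux} gives (2)$\Rightarrow$(3).

Assume (3) and let $n=|W|$. Then $W$ is extremal and $G$ is not 3-colorable. As in the proof of Lemma \ref{keylemma}(a), the drawing of $\tG$ has $2n-2$ faces bounded by 4-cycles, and these cycles are distinct because $\tG$ is not itself a 4-cycle. Property $(*)$ holds in every 3-polytope, so $\tG$ has only as many 4-cycles as $\B(W)$ has edges, namely $2n-2$. Hence every 4-cycle bounds a face.

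Erase both lifts of an edge $xy$, and let $p$ be an interior point of one of the erased arcs. Each remaining 4-cycle has a side that was a face, and this side contains neither $p$ nor $-p$. By [P2], $G-xy$ is 3-colorable. Since $G$ has no isolated vertex, (2) follows.
\end{proof}

\end{document}
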